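\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Abar}{\overline{\mathcal A}}
\newcommand{\Hc}{\mathcal H}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\NL}{\widetilde{\operatorname{NL}}}
\newcommand{\QMod}{\operatorname{QMod}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Bbar}{\overline B}
\newcommand{\Pbar}{\overline P}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title[]{Noether--Lefschetz cycles with a fixed elliptic factor are quasimodular in the Chow ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

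\begin{abstract}
Fix an elliptic curve $E$. The principally polarized abelian varieties that receive a homomorphism of degree $d$ from $E$ form a cycle of codimension $g$ in $\Ac_g$. We prove, for every $g$, that the closures of these cycles in a toroidal compactification are the Fourier coefficients of a quasimodular form of weight $2g$ with values in the Chow group. We show that they satisfy no other linear relations, and we prove a holomorphic anomaly equation. This establishes, for a fixed elliptic curve, the analogue of the conjectures of Greer--Lian, Pixton and Iribar L\'opez for a moving one. As an application, we lift Iribar L\'opez's Eisenstein formula from intersection numbers to rational equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Elliptic curves in abelian varieties}

Let $\Ac_g$ be the moduli stack of complex principally polarized abelian varieties $(A,\theta)$ of dimension $g$, and let $\Abar_g$ be a smooth projective toroidal compactification. We write $\mathbb E$ for the Hodge bundle and $\lambda_i=c_i(\mathbb E)$. Chow groups have rational coefficients. The \emph{degree} of a homomorphism $f:E\to A$ from an elliptic curve is $\deg f^*\theta$.

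For $d\geq1$, the triples $(E,A,f)$ with $f$ of degree $d$ form a stack $\NL_{g,d}$, whose image in $\Ac_g$ has codimension $g-1$. Greer and Lian \cite{GL} conjecture that
\begin{equation}\label{eqn: moving}
\frac{(-1)^g}{24}\lambda_{g-1}+\sum_{d\geq1}[\NL_{g,d}]\,q^d
\end{equation}
is a modular form of weight $2g$ with values in $\CH^{g-1}(\Ac_g)$. Following Pixton, Iribar L\'opez \cite[Conjecture 1]{IL} predicts in addition that modularity accounts for all linear relations among the coefficients.

Iribar L\'opez showed that the tautological projection of \eqref{eqn: moving} is an Eisenstein series. Modularity in cohomology was proved by Garc\'ia, Greer and Iribar L\'opez \cite{GGI}, by Yao \cite{Yao}, and, as reported in \cite{GGI}, by Cheek, Tamura and Xia. These proofs use the differential forms of Kudla and Millson, which do not see rational equivalence. For orthogonal Shimura varieties and ball quotients, modularity in the Chow ring is deduced from the case of special divisors \cite{Bor,YZZ,BR,Raum}, but $\Ac_g$ has no special divisors when $g\geq3$. See \cite{GT} for a survey and \cite{Ob} for a conjectural extension to Gromov--Witten theory.

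\subsection{Fixing the elliptic curve}

The stack $\NL_{g,d}$ maps to $\Ac_1\times\Ac_g$. The coarse space of $\Abar_1$ is $\mathbb P^1$, so the class of the closure of this cycle lies in
$$
\CH^g(\Abar_1\times\Abar_g)=\CH^{g-1}(\Abar_g)\oplus\CH^g(\Abar_g).
$$
Its first component is obtained by forgetting $E$, and extends the coefficient of \eqref{eqn: moving}. Its second component is obtained by fixing $E$, and is the subject of this paper.

\begin{defn}
Fix an elliptic curve $E$. For $d\geq1$, push forward to $\Ac_g$ the fundamental cycle of the stack of pairs $(A,f)$ with $f:E\to A$ of degree $d$. Let $Z^E_{g,d}$ be the closure of this cycle in $\Abar_g$. Put $[Z^E_{g,0}]=(-1)^g\lambda_g$ and
$$
\Theta_g=\sum_{d\geq0}[Z^E_{g,d}]\,q^d\ \in\ \CH^g(\Abar_g)[[q]].
$$
\end{defn}

Let $E_{k}$ be the Eisenstein series of weight $k$ with constant term $1$, let $G_2=-E_2/24$, and let $\QMod=\Q[E_2,E_4,E_6]$ be the graded ring of quasimodular forms for $\mathrm{SL}_2(\Z)$.

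\begin{thm}\label{thm: main}
For every $g\geq1$, the series $\Theta_g$ is independent of $E$, and
$$
\Theta_g\in\CH^g(\Abar_g)\otimes\QMod_{2g}.
$$
\end{thm}

Every quasimodular form of weight $2g$ occurs, and in particular every cusp form. The precise statement is the analogue of \cite[Conjecture 1]{IL}.

\begin{thm}\label{thm: relations}
Let $(c_d)_{d\geq0}$ be rational numbers, almost all zero. The following are equivalent:
\begin{enumerate}
\item[$a)$] $\sum c_d[Z^E_{g,d}]=0$ in $\CH^g(\Abar_g)$;
\item[$b)$] $\sum c_d[Z^E_{g,d}]$ is numerically trivial;
\item[$c)$] $\sum c_da_d=0$ for every $\sum a_dq^d\in\QMod_{2g}$.
\end{enumerate}
Thus the span of the classes $[Z^E_{g,d}]$ is canonically dual to $\QMod_{2g}$.
\end{thm}

For example, $[Z^E_{2,2}]-6[Z^E_{2,1}]=720\lambda_2$. For every $g$, the class $\lambda_g$ is a combination of the cycles $Z^E_{g,d}$ with $d\geq1$.

We do not prove the conjecture of Greer and Lian itself. The classes $[Z^E_{g,d}]$ restrict to zero on $\Ac_g$, and our method depends on moving them into the boundary. This cannot be done for the coefficients of \eqref{eqn: moving}.

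\subsection{The holomorphic anomaly}

Fix $n\geq3$. In Section \ref{section: 23} we construct a compactification $X$ of the level $n$ cover $\Ac_g(n)$ by triangulating the perfect cones. The generic point of each boundary divisor $D\subset X$ parametrizes an extension of an abelian variety $B$ of dimension $g-1$ by $\C^*$. Let $Z_{D,d}$ be the closure in $D$ of the pullback of $Z^E_{g-1,d}$ under the map that remembers $B$, and put
$$
\Theta_D=(-1)^{g-1}\lambda_{g-1}\cap[D]+\sum_{d\geq1}[Z_{D,d}]\,q^d .
$$

\begin{thm}\label{thm: anomaly}
In $\CH^g(X)\otimes\QMod_{2g-2}$ we have
$$
\frac{d}{dG_2}\Theta_g=2n\sum_D\Theta_D .
$$
\end{thm}

The factor $n$ is the ramification index of the level cover along $D$.

\subsection{The moving elliptic curve}

We use the same symbol for the cycle $[\NL_{g,d}]$ and for its closure.

\begin{cor}\label{cor: eisenstein}
For $g\geq2$, the following identity holds in $\CH^{2g-1}(\Abar_g)[[q]]$:
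$$
\lambda_g\cdot\Big(\frac{(-1)^g}{24}\lambda_{g-1}+\sum_{d\geq1}[\NL_{g,d}]\,q^d\Big)=\frac1{24}\lambda_{g-1}\Theta_g=\frac{(-1)^g}{24}\,E_{2g}\,\lambda_g\lambda_{g-1}.
$$
\end{cor}

Integrating against polynomials in the $\lambda_i$ recovers the formula of \cite[Corollary 4]{IL} for the tautological projection.

\subsection{The method}

We degenerate $E$ to a nodal curve. On $X$, a dimension count shows that $Z^E_{g,d}$ specializes to an explicit sum of boundary cycles $L_\sigma(v)$, which are analogues of double ramification cycles. The main step is to prove that $[L_\sigma(v)]$ is a quasi-polynomial in the lattice vector $v$. For this we apply Riemann--Roch to an extension of a Poincar\'e bundle, and the same dimension count removes most of the boundary. It follows that $\Theta_g$ is a polynomial in Eisenstein series of various weights and levels. Hecke operators then determine the weight and the level, and restriction from dimension $g+1$ determines the constant term.

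Several of these ideas have precedents. Oberdieck and Pixton \cite{OP} proved cohomological quasimodularity and a holomorphic anomaly equation for the Gromov--Witten classes of $E$. They degenerate $E$ and use the polynomiality of double ramification cycles \cite{JPPZ,Sp}, and we follow this outline. For curves, polynomiality rests on Pixton's graph sum formula; Bae, Molcho and Pixton \cite{BMP} relate these cycles to Fourier transforms on compactified Jacobians. Intersection theory on degenerating abelian schemes is studied in \cite{EvdG,GZ} in torus rank one, and in \cite{BFIM} in general. Hecke operators act on Noether--Lefschetz cycles in \cite{IL,GGI}. Passing to a larger Shimura variety is the embedding trick of \cite{Bor,YZZ}.

\subsection{Plan of the paper}

Section \ref{section: 2} describes the cycles near the boundary and constructs $X$. Section \ref{section: 3} contains the degeneration formula, and Section \ref{section: 4} the proof of quasi-polynomiality. Theorem \ref{thm: main} is proved in Section \ref{section: 5}, and the other results in Section \ref{section: 6}. We write $e(z)=e^{2\pi iz}$.

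\section{The cycles near the boundary}\label{section: 2}

\subsection{Toroidal charts}\label{section: 21}

We refer to \cite{AMRT,FC} for toroidal compactifications and to \cite{Ha} for their functoriality. A \emph{model} is a projective toroidal compactification of some $\Ac_g(n)$, $n\geq3$, with a simplicial fan. Models have quotient singularities, so their rational Chow groups have products and pullbacks \cite{Vis}. We define $Z^E_{g,d}$ on a model as the closure of the corresponding cycle on $\Ac_g(n)$.

Let $\Lambda=\Z^{2g}$ with its symplectic form $\langle\,,\rangle$. For $\Omega$ in the Siegel space $\Hc_g$, write $\xi(\Omega)\in\C^g$ for the period of $\xi\in\Lambda$. Let $E=\C/(\Z+\tau\Z)$. For $\xi=(\xi_1,\xi_2)\in\Lambda^2$, consider the section
$$
s_\xi=\xi_2(\Omega)-\tau\,\xi_1(\Omega)
$$
of $\mathbb E^\vee$. It vanishes exactly where $\xi$ is the map on homology of a homomorphism $E\to A$, whose degree is then $\langle\xi_1,\xi_2\rangle$. So the pullback of $Z^E_{g,d}$ to $\Hc_g$ is
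\begin{equation}\label{eqn: uniformization}
\sum_{\langle\xi_1,\xi_2\rangle=d}\{s_\xi=0\}.
\end{equation}
Where $s_\xi=0$, the norm defined by the polarization satisfies
\begin{equation}\label{eqn: norms}
\|\xi_1\|^2=d/\im\tau,\qquad\|\xi_2\|^2=d\,|\tau|^2/\im\tau .
\end{equation}

A model is stratified by smooth varieties $S_\sigma$, indexed by orbits of cones. A cone $\sigma$ determines a primitive isotropic sublattice $W=W_\sigma\subset\Lambda$, such that the relative interior of $\sigma\subset\Sym^2W_\R$ consists of positive definite forms on $M=M_\sigma=W^\vee$. Let $r=r(\sigma)$ be the rank of $W$, and let $h=g-r$. In a symplectic basis that starts with a basis of $W$, write
\begin{equation}\label{eqn: blocks}
\Omega=\begin{pmatrix}\Omega_1&z^t\\ z&\Omega_2\end{pmatrix},\qquad\Omega_1:M\to W_\C,\quad z:M\to\C^h,\quad\Omega_2\in\Hc_h .
\end{equation}
The element $(c,a,v,b)$ of $\Lambda=W\oplus\Z^h\oplus M\oplus\Z^h$ has period
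\begin{equation}\label{eqn: period}
(c+\Omega_1v+z^tb,\ a+zv+\Omega_2b),
\end{equation}
and $W^\perp$ is given by $v=0$.

Near $s\in S_\sigma$, the model is the product of a domain with coordinates $(z,\Omega_2)$ and an open subset of the toric variety of $\sigma$. The torus coordinates are the entries of $e(\Omega_1/n)$. The periods of $W^\perp$ are holomorphic sections of $\mathbb E^\vee$ near $s$. The semiabelian variety at $s$ is $G_s=\C^g/W^\perp$. It is an extension of $B_s=\C^h/(\Z^h+\Omega_2\Z^h)$ by $T=W\otimes\C^*$, and $T$ is constant along $S_\sigma$ because $n\geq3$.

As we approach $s$, the blocks $z$ and $\Omega_2$ converge and the least eigenvalue of $\im\Omega_1$ tends to infinity. This has two consequences.
\begin{enumerate}
\item[(N1)] The minimum of the norm on $\Lambda\smallsetminus W^\perp$ tends to infinity.
\item[(N2)] The norm of $\xi\in W^\perp$ is at least the norm, defined by $\Omega_2$, of its image in $W^\perp/W$. In particular the norm is bounded away from zero on $\Lambda\smallsetminus W$.
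\end{enumerate}

\subsection{Closures and products}

\begin{lem}\label{lem: closure}
Let $d\geq1$ and let $\tau$ range over a compact set. Near $s\in S_\sigma$, the cycle $Z^E_{g,d}$ is the sum of the zero schemes of finitely many $s_\xi$ with $\xi\in(W^\perp)^2$. Each of these $s_\xi$ depends only on $(z,\Omega_2)$, and is a submersion to $\C^g$.
\end{lem}

\begin{proof}
By \eqref{eqn: norms}, (N1) and (N2), only pairs $\xi\in(W^\perp)^2$ contribute to \eqref{eqn: uniformization} near $s$, and they lie in finitely many classes modulo $W^2$. By \eqref{eqn: period},
$$
s_\xi=(c_2-\tau c_1+z^t\beta,\ a_2-\tau a_1+\Omega_2\beta),\qquad\beta=b_2-\tau b_1 .
$$
Since $W+\tau W$ is discrete in $W_\C$, each class contains finitely many contributing pairs. We have $\beta\neq0$ because $d\neq0$, so $s_\xi$ is a submersion.
\end{proof}

Thus $Z^E_{g,d}$ meets each stratum in codimension $g$, if at all. Consider a toroidal morphism induced by a change of fan, a change of level or an isogeny. On each stratum it is a submersion in the coordinates $(z,\Omega_2)$, so the preimage of $Z^E_{g,d}$ has no component in the boundary. Hence
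\begin{equation}\label{eqn: pullback}
\text{the pullback of $[Z^E_{g,d}]$ is the class of the closure of its pullback to the interior.}
\end{equation}
Any model and any $\Abar_g$ are dominated by a common smooth model, and the pullbacks to it are injective. We may therefore prove Theorems \ref{thm: main} and \ref{thm: relations} on whichever compactification is convenient.

\begin{lem}\label{lem: product}
Let $X_a,X_b,X_{a+b}$ be smooth models of level $n$ in dimensions $a,b,a+b$. Let $\epsilon:Y\to X_a\times X_b$ be a smooth projective toroidal modification on which the product map extends to $\iota:Y\to X_{a+b}$. Then
$$
\iota^*\Theta_{a+b}=\epsilon^*(\Theta_a\boxtimes\Theta_b).
$$
\end{lem}

\begin{proof}
Let $d\geq1$. By Lemma \ref{lem: closure}, the pairs $(s,f)$ with $f:E\to G_s$ of degree $d$ form a smooth variety $\mathcal Z_{g,d}$ over a smooth model. It is finite and unramified over the model, its normal bundle is $\mathbb E^\vee$, and it pushes forward to $Z^E_{g,d}$. Let $\mathcal Z_{g,0}$ be the model itself.

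On $Y$ we have $\mathbb E=\mathbb E_a\oplus\mathbb E_b$ and $s_{\xi'\oplus\xi''}=(s_{\xi'},s_{\xi''})$. So the fiber product of $\iota$ with $\mathcal Z_{a+b,d}$ is the disjoint union of the smooth varieties $\epsilon^{-1}(\mathcal Z_{a,d'}\times\mathcal Z_{b,d''})$ with $d'+d''=d$. The excess bundle is $\mathbb E_a^\vee$ if $d'=0$, is $\mathbb E_b^\vee$ if $d''=0$, and is zero otherwise. The excess intersection formula gives the equality in degree $d$. In degree $0$ it is the Whitney formula.
\end{proof}

\subsection{A model with rays of rank one}\label{section: 23}

\begin{lem}\label{lem: model}
For $n\geq3$ there is a model $X$ of $\Ac_g(n)$ in which every ray is spanned by a square $x^2$, with $x\in\Lambda$ primitive. Distinct rays of a cone are inequivalent under the level $n$ congruence subgroup.
\end{lem}

\begin{proof}
The perfect cone decomposition is projective. Each of its cones is spanned by squares of minimal vectors of a positive definite form. Give the ray of $x^2$ the color $\pm x\bmod n$. Distinct rays of a cone have distinct colors: if $x\neq x'$ are minimal vectors and $x\equiv x'\bmod n$, then $(x-x')/n$ is a shorter lattice vector.

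Order the colors. Perform the star subdivision along all rays of the first color, then along all rays of the second, and so on. Each step is projective and invariant under the congruence subgroup. No rays are added, and the final fan is simplicial.
\end{proof}

From now on $X$ denotes this model. If $\sigma=\langle x_1^2,\dots,x_k^2\rangle$, then $W_\sigma$ is the saturation of the span of the $x_i$, so $r(\sigma)\leq k=\dim\sigma$. We call $\sigma$ \emph{independent} if equality holds.

\begin{defn}
For $0\neq v\in M_\sigma$, let $L_\sigma(v)\subset S_\sigma$ be the locus where $zv=0$ in $B_s$. Equivalently, it is the locus where the character $v$ of $T$ extends to $G_s$. We write $[L_\sigma(v)]$ for the class of its closure in $X$.
\end{defn}

The locus $L_\sigma(v)$ is smooth of pure codimension $g-r(\sigma)$ in $S_\sigma$. The following count will be used twice:
\begin{equation}\label{eqn: count}
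\operatorname{codim}_XL_\sigma(v)=g+\dim\sigma-r(\sigma)\geq g,\quad\text{with equality if and only if $\sigma$ is independent.}
\end{equation}

Let $\sigma=\langle x_1^2,\dots,x_r^2\rangle$ be independent. In the basis $x_1,\dots,x_r$ of $W_\Q$, let $\tau_i$ be the diagonal entries of $\Omega_1$ and $\omega_{ij}$ the other entries. Near a point of $S_\sigma$, the variety $X$ is the quotient of a smooth chart with coordinates
\begin{equation}\label{eqn: chart}
t_i=e(\tau_i/n),\qquad\omega_{ij},\qquad z,\qquad\Omega_2
\end{equation}
by a finite group $\mu_\sigma$ that rescales the $t_i$. Here $\mu_\sigma$ is the saturation of $\bigoplus\Z x_i^2$, in the lattice of integral symmetric forms on $M$, modulo $\bigoplus\Z x_i^2$. Put
$$
\kappa_\sigma=n^r\,[W:\textstyle\bigoplus\Z x_i]\,/\,|\mu_\sigma| .
$$
For $u\in W$ and $v\in M$ we always write $u=\sum u_ix_i$ and $w_i=\langle x_i,v\rangle$. Thus $u_i\in\Q$, $w_i\in\Z$ and $\langle u,v\rangle=\sum u_iw_i$.

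\section{Degenerating the elliptic curve}\label{section: 3}

\begin{prop}\label{prop: degeneration}
For every elliptic curve $E$, we have in $\CH^g(X)[[q]]$
\begin{equation}\label{eqn: degeneration}
\sum_{d\geq1}[Z^E_{g,d}]\,q^d=\sum_{\sigma}\kappa_\sigma\sum_{\substack{u\in W_\sigma,\ v\in M_\sigma\\ u_iw_i>0\ \text{for all }i}}|w_1\cdots w_r|\;[L_\sigma(v)]\;q^{\langle u,v\rangle},
\end{equation}
where $\sigma$ runs over the orbits of nonzero independent cones.
\end{prop}

\begin{proof}
Fix $d$. As $\tau$ varies, the cycle \eqref{eqn: uniformization} on $\Hc_1\times\Hc_g$ descends to an algebraic cycle on the product of the $j$-line with $\Ac_g(n)$. Let $\mathbf Z$ be its closure in $\mathbb P^1\times X$. All components of $\mathbf Z$ dominate $\mathbb P^1$, and by Lemma \ref{lem: closure} the fiber over $j(E)$ is $Z^E_{g,d}$. So it suffices to compute the fiber $\mathbf Z_\infty$, a cycle of pure codimension $g$. We use the coordinate $t=e(\tau)$ at $\infty$.

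\emph{The support.} Let $s\in S_\sigma$, for an arbitrary cone $\sigma$. By \eqref{eqn: norms} and (N2), only pairs with $\xi_1=u\in W$ contribute near $(\infty,s)$. Write $\xi_2=(c,a,v,b)$. Then $d=\langle u,v\rangle$, so $v\neq0$ and $\sigma\neq0$. We sum over $c$ by exponentiating. The interior part of $\mathbf Z$ near $(\infty,s)$ is then the sum, over $(u,v,a,b)$, of the loci
\begin{equation}\label{eqn: branch}
a+zv+\Omega_2b=0,\qquad e(\Omega_1v+z^tb)=u(t)\ \text{ in }T .
\end{equation}
The germ of $\mathbf Z$ at $(\infty,s)$ has finitely many branches. There are countably many loci \eqref{eqn: branch}, so each branch lies in the closure of one of them. The first equation is holomorphic at $s$, hence $s\in L_\sigma(v)$.

So the support of $\mathbf Z_\infty$ lies in the countable union of all the $L_\sigma(v)$. By \eqref{eqn: count}, each component of $\mathbf Z_\infty$ is the closure of a component $Y$ of some $L_\sigma(v_0)$ with $\sigma$ independent.

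\emph{The multiplicities.} Let $s$ be a very general point of such a $Y$, and work in the chart \eqref{eqn: chart}. Suppose that the closure of the locus \eqref{eqn: branch} contains $(\infty,s)$. Then $Y\subset L_\sigma(v)$, and $(a,b)$ is determined by $v$. The second equation implies
$$
w_i\tau_i+\phi_i-u_i\tau\in\tfrac1m\Z,\qquad\phi_i=\sum_{j\neq i}\omega_{ij}w_j+(z^tb)_i ,
$$
where $m=[W:\bigoplus\Z x_i]$. The function $\phi_i$ is holomorphic at $s$, while $\im\tau$ and $\im\tau_i$ tend to infinity. Therefore, for each $i$, either $u_iw_i>0$ or $u_i=w_i=0$.

In the second case $\phi_i(s)$ is rational. But $w_j\neq0$ for some $j\ne i$, and $\omega_{ij}$ is a free coordinate on $Y$, so $\phi_i$ is not constant on $Y$. As $s$ is very general, this case does not occur.

Conversely, suppose that $Y\subset L_\sigma(v)$ and that all $u_iw_i$ are positive. Fix a small $t\neq0$ and a point of $Y$ near $s$. The solutions $(t_1,\dots,t_r)$ of \eqref{eqn: branch} form a fiber of the isogeny
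$$
(\C^*)^r\longrightarrow T,\qquad(t_i)\longmapsto\prod x_i(t_i)^{nw_i},
$$
and they all tend to $0$ with $t$. So the multiplicity of the limit along $Y$, computed in the chart, is the degree $n^rm\,|w_1\cdots w_r|$ of this isogeny. The pullback of $[Y]$ to the chart has multiplicity $|\mu_\sigma|$. Hence $(u,v)$ contributes $\kappa_\sigma|w_1\cdots w_r|$ to the multiplicity of $Y$ in $\mathbf Z_\infty$.
\end{proof}

In particular $[Z^E_{g,d}]$ does not depend on $E$, and we now write $[Z_{g,d}]$. For $g=1$, let $\delta$ be $n$ times the sum of the cusps. Then $\delta=12\lambda_1$ and $[Z_{1,d}]=2\sum_{w\mid d}w\cdot\delta$, so
\begin{equation}\label{eqn: genus one}
\Theta_1=2G_2\,\delta .
\end{equation}

\section{Quasi-polynomiality}\label{section: 4}

A function from a lattice to a vector space is a \emph{quasi-polynomial} if it is a polynomial on each coset of some subgroup of finite index. Its values span a finite-dimensional space.

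\begin{prop}\label{prop: polynomial}
If $\sigma$ is independent, there is a quasi-polynomial $M_\sigma\to\CH^g(X)$ whose value at each $v\neq0$ is $[L_\sigma(v)]$.
\end{prop}

Fix $\sigma=\langle x_1^2,\dots,x_r^2\rangle$. If $h=0$, then $L_\sigma(v)=S_\sigma$ for all $v\ne0$. So we assume $h\geq1$.

\subsection{Extensions of the Poincar\'e bundle}

Choose a smooth model $X'\to X$, and over it a smooth projective toroidal compactification of the universal abelian scheme, both with simple normal crossing boundary. The semiabelian scheme $G\to X'$ acts on this compactification \cite[Chapter VI, \S1]{FC}.

Let $\sigma'\subset\sigma$ be a cone of $X'$ with $\dim\sigma'=\dim\sigma$. Its stratum is isomorphic to $S_\sigma$; let $S\subset X'$ be the closure. In the fan of the compactified family, take a cone of maximal dimension among those over $\sigma'$. Its stratum is a copy of the abelian scheme $B=G/T$ over $S_\sigma$. Let $\Bbar$ be the closure of this stratum. Then $\Bbar$ is a smooth projective toroidal compactification of $B$. It maps to $S$, the group scheme $G|_S$ acts on it, and $T$ acts trivially. We write $\pi:\Bbar\to X$ for the induced morphism.

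For $v\in M$, let $P_v$ be the line bundle on $B$ associated with the $T$-torsor $G\to B$ and the character $v$. It is $G$-linearized, $T$ acts on it by $v$, and $P_{v+v'}=P_v\otimes P_{v'}$. It is the pullback of the Poincar\'e bundle by $\pm zv$. For $v\neq0$, the map from $S_\sigma$ to the universal abelian $h$-fold given by $zv$ is smooth. Mumford's computation \cite[\S13]{Mum} therefore shows that
\begin{equation}\label{eqn: mumford}
R\pi_*P_v\ \text{ is a line bundle on }L_\sigma(v),\text{ placed in degree }h .
\end{equation}

\begin{lem}\label{lem: support}
Let $v\neq0$, and let $\Pbar$ be any line bundle on $\Bbar$ that extends $P_v$. Then the support of $R\pi_*\Pbar$ lies in the union of the $L_\gamma(\tilde v)$, where $\gamma\supseteq\sigma$ and $0\neq\tilde v\in M_\gamma$.
\end{lem}

\begin{proof}
The linearization is a rational isomorphism between the two pullbacks of $\Pbar$ to the smooth variety $G\times_S\Bbar$. Its divisor is a combination of the divisors $G\times_SF$, for $F$ a component of $\Bbar\smallsetminus B$. These are irreducible because $G$ is smooth with connected fibers. Restricting to the unit section shows that all coefficients vanish. So the linearization extends to $\Pbar$.

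It follows that $G$ acts on the higher direct images of $\Pbar$ on $S$. If $s$ is in the support of one of them, its fiber at $s$ is a nonzero finite-dimensional representation of $G_s$ on which $T$ acts by $v$. As $G_s$ is commutative, there is a common eigenvector. So $G_s$ has a character extending $v$. If $s$ lies over $S_\gamma$, the restriction of this character to the maximal torus is a nonzero $\tilde v\in M_\gamma$, and $s$ lies over $L_\gamma(\tilde v)$.
\end{proof}

By \eqref{eqn: count}, only independent cones $\gamma$ matter in codimension $g$. We now remove their contribution by choosing the extension carefully.

\begin{lem}\label{lem: extension}
There are line bundles $\Pbar_v$ on $\Bbar$ extending the $P_v$, with the following properties.
\begin{enumerate}
\item[$a)$] The function $v\mapsto c_1(\Pbar_v)$ is a quasi-polynomial.
\item[$b)$] If $v\neq0$ and $\gamma\supsetneq\sigma$ is independent, the support of $R\pi_*\Pbar_v$ contains no component of any $L_\gamma(\tilde v)$.
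\end{enumerate}
\end{lem}

\begin{proof}
Let $U\subset X$ be the union of the strata of independent cones. It is open. Let $s\in S_\gamma$, where
$$
\gamma=\langle x_1^2,\dots,x_r^2,y_1^2,\dots,y_k^2\rangle
$$
is independent. We write the blocks \eqref{eqn: blocks} for $\sigma$ in a \emph{rational} symplectic basis that starts with $x_1,\dots,x_r,y_1,\dots,y_k$. Let $\tau'_1,\dots,\tau'_k$ be the first $k$ diagonal entries of $\Omega_2$. By \eqref{eqn: chart}, a neighborhood of $s$ in the closure of $S_\sigma$ has a smooth finite cover $V$. Its coordinates are $t_j=e(\tau'_j/n)$, the other entries of $\Omega_2$, the off-diagonal entries of $\Omega_1$, and all entries of $z$. In particular $z$ is bounded on $V$. The entries $z_{ji}$ with $j\leq k$ do not appear in the equations of any $L_\gamma(\tilde v)$.

\emph{Step 1: the extension.} The homomorphism $|v|:T\to\R_{>0}$ extends uniquely to a continuous homomorphism on each fiber of $G\to S_\sigma$. This defines a metric on $P_v$, compatible with tensor products. The frame of $P_v$ given by the point $(\alpha,\zeta)\in\C^r\oplus\C^h$ of $G$ has logarithmic norm
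$$
-2\pi\,\big\langle\im\alpha-(\im z)^t(\im\Omega_2)^{-1}\im\zeta,\ v\big\rangle .
$$
In a toroidal chart of $\Bbar$ over $s$, we have $\im\zeta_j=O(\im\tau'_j)$ for $j\leq k$, and the other $\zeta_j$ are bounded. Hence $(\im\Omega_2)^{-1}\im\zeta$ is bounded. So the multivalued frame
\begin{equation}\label{eqn: frame}
\zeta\longmapsto(0,\zeta)
\end{equation}
has norm bounded above and below. In the chart, $\zeta$ is well defined modulo $W_\gamma/W$, and $\bigoplus\Z y_j$ has finite index in this lattice. So \eqref{eqn: frame} has finite monodromy, and a power of it is a meromorphic frame in the toroidal coordinates.

Choose extensions $\Pbar^0_v$ that are multiplicative in $v$, by extending the $P_v$ for a basis of $M$. By the last paragraph, over $U$ the norm of a local generator of $\Pbar^0_v$ is comparable to $\prod|f_i|^{a_i}$. Here the $f_i$ are local equations of the boundary components, and $a_i\in\Q$. The exponents are determined by the metric, so they define a boundary $\Q$-divisor $D_v$ on $\pi^{-1}(U)$. We extend it to $\Bbar$ by taking its closure. It is linear in $v$. We set
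$$
\Pbar_v=\Pbar^0_v(\lfloor D_v\rfloor).
$$
Then $a)$ holds.

\emph{Step 2: an isogenous family.} Assume $k\geq1$. Choose a sublattice $\widehat\Lambda\subset H_1(B,\Z)=W^\perp/W$ of finite index that meets the rational span of the $y_j$ exactly in $\bigoplus\Z y_j$. The monodromy around $t_j=0$ is a transvection along $y_j$, so it preserves $\widehat\Lambda$. We obtain an isogeny $\widehat B\to B$ over the part of $V$ where $t_1\cdots t_k\neq0$.

Let $\widehat\Lambda_0\subset\widehat\Lambda$ be the sublattice orthogonal to all $y_j$, and put $\widehat M=\widehat\Lambda/\widehat\Lambda_0\cong\Z^k$. The group $\widehat G=\C^h/\widehat\Lambda_0$ is defined over all of $V$, and is an extension of a family $C$ of abelian varieties by $(\C^*)^k$. We have $\widehat B=\widehat G/\widehat M$. An element $m\in\widehat M$ acts by the point $(t_j^{\,n\langle y_j,m\rangle})_j$ of the torus times a holomorphic section of $\widehat G$.

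We compactify $\widehat B$ by Mumford's construction \cite{Mum72}. Replace the $j$-th factor $\C^*$ by the smooth toric surface over the $t_j$-line whose central fiber is an infinite chain of projective lines, and divide by $\widehat M$. After shrinking $V$, this gives a manifold $\mathcal B$, proper and flat over $V$.

Let $H$ be the quotient of $\C^r\oplus\C^h$ by $\bigoplus\C y_j$ and by the preimage of $\widehat\Lambda_0$ in $W^\perp$. It is an extension of $C$ by $T$ over all of $V$. Let $Q_v$ be the line bundle on $C$ associated with $H$ and $v$. The pullback of the torsor $G$ to $\widehat B$ is $(\widehat G\times_CH)/\widehat M$. An element $m$ acts on $H$ through a section that is holomorphic on $V$, and whose $i$-th coordinate, for $i\le r$, is
\begin{equation}\label{eqn: character}
\sum_{j\leq k}z_{ji}\langle y_j,m\rangle+(\text{terms independent of the }z_{ji'}\text{ with }j\leq k).
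\end{equation}
Neither $H$ nor the other coordinates of this section depend on these entries of $z$. Therefore $Q_v$ descends to a line bundle $\mathcal P_v$ on $\mathcal B$ that extends the pullback of $P_v$. It is locally generated by the frame \eqref{eqn: frame}.

\emph{Step 3: vanishing on $\mathcal B$.} Let $s'\in V$ be a point with $t_1=\dots=t_k=0$. The fiber $\mathcal B_{s'}$ is the free quotient by $\widehat M$ of a bundle over $C_{s'}$ whose fibers are products of infinite chains of projective lines. The structure sheaf of such a product has cohomology $\C$, in degree $0$. Hence
$$
R\Gamma(\mathcal B_{s'},\mathcal P_v)=R\Gamma\big(\widehat M,R\Gamma(C_{s'},Q_v)\big).
$$
The bundle $Q_v$ is algebraically trivial on $C_{s'}$, so this vanishes unless $Q_v$ is trivial. If it is trivial, $v$ extends to a character of $H_{s'}$, and $\widehat M$ acts on each $H^i(C_{s'},Q_v)$ through this character. By \eqref{eqn: character}, the resulting character of $\widehat M$ is
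$$
m\longmapsto e\Big(\sum_{i\leq r,\,j\leq k}w_i\,z_{ji}\langle y_j,m\rangle\Big)
$$
times a factor independent of these $z_{ji}$. Since $v\neq0$, it is nontrivial for general values of the $z_{ji}$. A nontrivial character of $\Z^k$ has no cohomology. By base change, the direct image of $\mathcal P_v$ on $V$ therefore vanishes over a dense open subset of each $L_\gamma(\tilde v)$.

\emph{Step 4: comparison.} In toroidal charts the isogeny is monomial up to units, so it defines a meromorphic map $\mathcal B\dashrightarrow\Bbar$. Resolve it by a manifold $Y$, with $a:Y\to\mathcal B$ a modification and $b:Y\to\Bbar$ proper and generically finite over a neighborhood of $s$. The metric is bounded above and below on local generators of $\mathcal P_v$. Therefore
$$
a^*\mathcal P_v=(b^*\Pbar_v)(b^*\Delta),\qquad\Delta=D_v-\lfloor D_v\rfloor,
$$
and in particular $b^*\Delta$ is integral. The divisor $\Delta$ has simple normal crossings and coefficients in $[0,1)$. So the coefficients of $K_{Y/\Bbar}-b^*\Delta$ are greater than $-1$ \cite[2.31, 5.20]{KM}. They are integers, so $0\leq b^*\Delta\leq K_{Y/\Bbar}$. We obtain maps
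$$
\Pbar_v\longrightarrow Rb_*a^*\mathcal P_v\longrightarrow Rb_*(b^*\Pbar_v\otimes\omega_{Y/\Bbar})\xrightarrow{\ \mathrm{trace}\ }\Pbar_v
$$
whose composite is multiplication by $\deg b$. Moreover $Ra_*a^*\mathcal P_v=\mathcal P_v$. Thus, near $s$, the complex $R\pi_*\Pbar_v$ is a direct summand of the direct image of $\mathcal P_v$ in $X$. Step 3 now gives $b)$.
\end{proof}

\subsection{Riemann--Roch}

\begin{proof}[Proof of Proposition \ref{prop: polynomial}]
Let $v\neq0$. By Lemma \ref{lem: support} and \eqref{eqn: count}, the support of $R\pi_*\Pbar_v$ has codimension at least $g$ in $X$. Each of its components of codimension $g$ is the closure of a component of some $L_\gamma(\tilde v)$ with $\gamma\supseteq\sigma$ independent. By Lemma \ref{lem: extension}, $\gamma=\sigma$.

The codimension $g$ part of the Riemann--Roch class of such a complex is the alternating sum of the cycles of its cohomology sheaves \cite[Theorem 18.3]{Ful}. By \eqref{eqn: mumford}, this is $(-1)^h[L_\sigma(v)]$. The Riemann--Roch class commutes with $\pi_*$, so
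$$
[L_\sigma(v)]=(-1)^h\,\Big[\pi_*\big(\exp(c_1(\Pbar_v))\operatorname{td}(\Bbar)\big)\Big]_{\operatorname{codim}g}.
$$
The right side is a quasi-polynomial on all of $M$.
\end{proof}

\section{Eisenstein series and Hecke operators}\label{section: 5}

\subsection{Mixed weight and level}

From now on $q=e(\tau)$; the period of $E$ will not appear again. Let $\mathcal M$ be the algebra spanned by the modular forms of all integral weights on all congruence subgroups, regarded as series in fractional powers of $q$. The corresponding algebra of quasimodular forms is the polynomial ring $\mathcal Q=\mathcal M[G_2]$. It is the direct sum of its weight spaces \cite[\S5.3]{Zag}.

For $k\geq2$ and $\alpha,\beta\in\Q$, put
$$
F_k^{\alpha,\beta}=\sum_{\substack{u\in\alpha+\Z,\ w\in\Z\\ uw>0}}|w|\,w^{k-2}e(\beta w)\,q^{uw}
=\frac{(k-1)!}{(-2\pi i)^k}\sum_{\substack{u\in\alpha+\Z\\ u\neq0}}\ \sum_{m\in\Z}\frac1{(u\tau+\beta+m)^k}.
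$$
The equality is Lipschitz's formula. For $k\geq3$, the series $F_k^{\alpha,\beta}$ is an Eisenstein series of weight $k$ plus a constant. For $k=2$, the difference $F_2^{\alpha,\beta}-2G_2$ is a modular form of weight $2$ plus a constant \cite[Chapter 4]{DS}.

Let $\sigma$ be independent. The coordinates $w_i$ embed $M_\sigma$ in $\Z^r$ with finite index. Extend the quasi-polynomial of Proposition \ref{prop: polynomial} by zero to $\Z^r$. The result is a quasi-polynomial, so it can be written as a finite sum
\begin{equation}\label{eqn: expansion}
\sum_{\mathbf k,\boldsymbol\beta}c_{\sigma,\mathbf k,\boldsymbol\beta}\prod_{i=1}^rw_i^{k_i-2}e(\beta_iw_i),\qquad c_{\sigma,\mathbf k,\boldsymbol\beta}\in\CH^g(X)_\C ,
\end{equation}
with $k_i\geq2$ and $\beta_i\in\Q$. We split $W_\sigma$ into cosets of $\bigoplus\Z x_i$. Then \eqref{eqn: degeneration} becomes the finite sum
\begin{equation}\label{eqn: products}
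\sum_{d\geq1}[Z_{g,d}]\,q^d=\sum_\sigma\kappa_\sigma\sum_{\alpha\in W_\sigma/\bigoplus\Z x_i}\ \sum_{\mathbf k,\boldsymbol\beta}c_{\sigma,\mathbf k,\boldsymbol\beta}\prod_{i=1}^rF_{k_i}^{\alpha_i,\beta_i}.
\end{equation}
Let $\mathcal V_g\subset q\,\C[[q]]$ be the space of series obtained from \eqref{eqn: products} by applying linear functionals on $\CH^g(X)_\C$. We have shown that $\mathcal V_g$ is a finite-dimensional subspace of $\mathcal Q$.

\subsection{The Hecke action}

On power series, define $U_p\sum a_dq^d=\sum a_{pd}q^d$ and $V_m\sum a_dq^d=\sum a_dq^{md}$. Put $T_p=U_p+p^{2g-1}V_p$.

\begin{lem}\label{lem: hecke}
For $g\geq2$, the space $\mathcal V_g$ is stable under $T_p$ for every prime $p$.
\end{lem}

\begin{proof}
Consider the \'etale correspondence on $\Ac_g$ given by the pairs $(A,K)$, with $K\subset A[p]$ Lagrangian, and the maps $p_1(A,K)=A$ and $p_2(A,K)=A/K$. We compute $p_{1*}p_2^*Z^E_{g,d}$ on $\Ac_g$.

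Compose $E\to A/K$ with the dual isogeny $A/K\to A$. This identifies homomorphisms $E\to A/K$ of degree $d$ with homomorphisms $f:E\to A$ of degree $pd$ such that $f(E[p])\subset K$. For any $f$ of degree $pd$, the subspace $f(E[p])$ is isotropic, of dimension $i\in\{0,1,2\}$. It lies in $\ell_{g-i}$ Lagrangians, where $\ell_m=\prod_{j=1}^m(1+p^j)$.

Decompose $Z^E_{g,pd}=Y_0+Y_1+Y_2$ according to the value of $i$. Then
$$
Y_0=Z^E_{g,d/p},\qquad\sum_CZ^{E/C}_{g,d}=Y_1+(p+1)Y_0,
$$
where $C$ runs over the subgroups of $E$ of order $p$, and $Z^E_{g,d/p}=0$ if $p\nmid d$. Hence
$$
p_{1*}p_2^*Z^E_{g,d}=\ell_gY_0+\ell_{g-1}Y_1+\ell_{g-2}Y_2=\ell_{g-2}\Big(Z^E_{g,pd}+p^{2g-1}Z^E_{g,d/p}+p^{g-1}\sum_CZ^{E/C}_{g,d}\Big).
$$

Choose a toroidal compactification of the correspondence on which $p_1$ and $p_2$ both extend to maps to $\Abar_g$. By \eqref{eqn: pullback}, the same formula holds for the classes of the closures. These classes do not depend on the elliptic curve. So the endomorphism $\ell_{g-2}^{-1}p_{1*}p_2^*-p^{g-1}(p+1)$ of $\CH^g(\Abar_g)$ sends $[Z_{g,d}]$ to $[Z_{g,pd}]+p^{2g-1}[Z_{g,d/p}]$ for all $d\geq1$. Composing a functional with this endomorphism proves the lemma.
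\end{proof}

\begin{lem}\label{lem: purity}
Let $F\in\mathcal Q\cap q\,\C[[q]]$ lie in a finite-dimensional space that is stable under all $T_p$. Then $F\in\C\oplus(\QMod_{2g}\otimes\C)$.
\end{lem}

\begin{proof}
Each weight component of $F$ is invariant under $\tau\mapsto\tau+1$, so it is quasimodular for some $\Gamma_1(N)$. We combine the structure theorem for quasimodular forms \cite[Proposition 20]{Zag} with the theory of newforms and Eisenstein series \cite[Chapters 4 and 5]{DS}. They show that, modulo constants, $\mathcal Q\cap\C[[q]]$ has a basis consisting of the series
$$
V_m\phi,\qquad m\geq1,\quad\phi=\big(q\tfrac d{dq}\big)^jf,\quad j\geq0.
$$
Here $f$ is a normalized newform, or the Eisenstein series of a pair of primitive characters, with $G_2$ included. If $\phi$ has weight $k$ and $f$ has character $\chi$, then
$$
U_p\phi=a_p\phi-b_pV_p\phi,\qquad b_p=\chi(p)p^{k-1},
$$
for some $a_p$, where $\chi(p)=0$ if $p$ divides the level of $f$.

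We have $U_pV_p=1$, and $U_p$ commutes with $V_m$ when $p\nmid m$. So each summand $\C[V_2,V_3,V_5,\dots]\,\phi$ is stable under $T_p$. If an element of this summand has positive degree in $V_p$, then $T_p$ raises that degree by one. The same holds for a nonzero element of degree zero, unless $b_p=p^{2g-1}$. Therefore a nonzero component of $F$ is a multiple of $\phi$, and has $b_p=p^{2g-1}$ for all $p$. This forces level one and $k=2g$.
\end{proof}

\subsection{The constant term}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Independence of $E$ is part of Proposition \ref{prop: degeneration}, and the case $g=1$ is \eqref{eqn: genus one}. For $g\geq2$, Lemmas \ref{lem: hecke} and \ref{lem: purity} give
$$
\Theta_g=\varepsilon_g+\Theta'_g,\qquad\varepsilon_g\in\CH^g(\Abar_g),\quad\Theta'_g\in\CH^g(\Abar_g)\otimes\QMod_{2g}.
$$
This decomposition is defined over $\Q$ because $\Theta_g$ is. It remains to show that $\varepsilon_g=0$. By Lemma \ref{lem: product} and \eqref{eqn: genus one},
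$$
\iota^*(\varepsilon_{g+1}+\Theta'_{g+1})=2G_2\,\epsilon^*\big((\varepsilon_g+\Theta'_g)\boxtimes\delta\big).
$$
The left side has components only in weights $0$ and $2g+2$. The weight $2$ component of the right side is $2G_2\,\epsilon^*(\varepsilon_g\boxtimes\delta)$, so $\varepsilon_g\boxtimes\delta=0$. Since $\deg\delta\neq0$, pushing forward to the first factor gives $\varepsilon_g=0$.
\end{proof}

\section{Relations and the anomaly equation}\label{section: 6}

\begin{proof}[Proof of Corollary \ref{cor: eisenstein}]
On the closure of $S_\sigma$, the Hodge bundle has a trivial quotient of rank $r(\sigma)$, namely the cotangent space of $T$. So $\lambda_{g-1}[L_\sigma(v)]=0$ if $r(\sigma)\geq2$. After we multiply \eqref{eqn: products} by $\lambda_{g-1}$, only rays remain. Each ray contributes a linear combination of single series $F_k^{\alpha,\beta}$.

By Theorem \ref{thm: main}, the series $\lambda_{g-1}\Theta_g$ has level one and pure weight $2g\geq4$. It therefore lies in the space of Eisenstein series of that weight and level, and is a multiple of $E_{2g}$. Its constant term gives
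\begin{equation}\label{eqn: eisenstein}
\lambda_{g-1}\Theta_g=(-1)^gE_{2g}\,\lambda_{g-1}\lambda_g .
\end{equation}

For the first equality, take a smooth toroidal compactification of $\NL_{g,d}$ that maps to $\Abar_1\times\Abar_g$. On it, $\mathbb E=\mathbb E_1\oplus\mathbb E_{g-1}$ is the sum of the Hodge bundles of the elliptic curve and of the complementary abelian subvariety \cite[\S2.3]{IL}. Thus $\lambda_g=c_1(\mathbb E_1)\,c_{g-1}(\mathbb E_{g-1})$. The class $24\,c_1(\mathbb E_1)$ is that of the fiber over a general point $\operatorname{Spec}\C\to\Abar_1$. This fiber pushes forward to $Z_{g,d}$, and on it $c_{g-1}(\mathbb E_{g-1})=\lambda_{g-1}$. Hence $24\,\lambda_g[\NL_{g,d}]=\lambda_{g-1}[Z_{g,d}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: relations}]
Theorem \ref{thm: main} gives $c)\Rightarrow a)$, and $a)\Rightarrow b)$ is clear. For $b)\Rightarrow c)$, let $\mathcal N_g\subset\QMod_{2g}$ be the space of series $\int\Theta_g\cdot\eta$, where $\eta$ is a Chow class of complementary degree. By \eqref{eqn: pullback}, this space is the same on all compactifications. We must show that $\mathcal N_g=\QMod_{2g}$.

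By Lemma \ref{lem: product},
$$
\int\Theta_{a+b}\cdot\iota_*\epsilon^*(\eta_a\boxtimes\eta_b)=\Big(\int\Theta_a\cdot\eta_a\Big)\Big(\int\Theta_b\cdot\eta_b\Big),
$$
so $\mathcal N_a\mathcal N_b\subset\mathcal N_{a+b}$. We have $E_2\in\mathcal N_1$ by \eqref{eqn: genus one}. Since $\int\lambda_1\cdots\lambda_g\neq0$ \cite{vdG}, formula \eqref{eqn: eisenstein} gives $E_4\in\mathcal N_2$ and $E_6\in\mathcal N_3$. These three series generate $\QMod$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: anomaly}]
For $g=1$ this is \eqref{eqn: genus one}, so let $g\geq2$. Let $D$ be the divisor of a ray. A smooth toroidal modification of $D$ maps to a model in dimension $g-1$. On each stratum this map is a submersion in the coordinates $(z,\Omega_2)$, so \eqref{eqn: pullback} applies to it. Hence $\Theta_D$ is obtained from $\Theta_{g-1}$ by pullback and pushforward, and it is quasimodular of weight $2g-2$.

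We apply the proof of Proposition \ref{prop: degeneration} on $D$. At a cone $\sigma=\langle x_1^2,\dots\rangle$ whose first ray defines $D$, the lattices $W_\sigma$ and $M_\sigma$ are replaced by $W_\sigma/\Z x_1$ and $x_1^\perp$. The limit cycle again has codimension $g$ in $X$ and lies in the union of the $L_\sigma(v)$, so only independent cones contribute.

In the multiplicity, the index $[W_\sigma:\bigoplus\Z x_i]$ is unchanged. The group $\mu_\sigma$ acts faithfully on $\{t_1=0\}$ because $x_1^2$ is primitive. There is one factor of $n$ fewer. Hence
\begin{equation}\label{eqn: on D}
n\sum_{d\geq1}[Z_{D,d}]\,q^d=\sum_\sigma\kappa_\sigma\sum_{\substack{u\in W_\sigma/\Z x_1,\ v\in x_1^\perp\\ u_iw_i>0\ \text{for }i\geq2}}|w_2\cdots w_r|\;[L_\sigma(v)]\;q^{\langle u,v\rangle},
\end{equation}
where $\sigma$ runs over the independent cones with $r\geq2$ whose stratum lies in $D$.

Now apply the derivation $d/dG_2$ of $\mathcal Q=\mathcal M[G_2]$ to \eqref{eqn: products}. It sends $F_2^{\alpha,\beta}$ to $2$, and $F_k^{\alpha,\beta}$ to $0$ for $k\geq3$. So differentiating the $i$-th factor amounts to setting $w_i=0$ in \eqref{eqn: expansion} and multiplying by $2$. The remaining sums, over $\alpha$ and over the $u_j$ with $j\neq i$, combine to a sum over $W_\sigma/\Z x_i$.

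For $r\geq2$, the result is twice the term of \eqref{eqn: on D} belonging to $\sigma$ and to the divisor of $x_i^2$. For $r=1$, it is constant in $q$. Therefore
$$
\frac d{dG_2}\Theta_g-2n\sum_D\Theta_D
$$
is constant in $q$. It has weight $2g-2>0$, so it vanishes.
\end{proof}

\end{document}
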